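\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title{On locally cyclic extensions with symmetric Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and K\"onig showed that for $n\le 10$ and every $k$, there are infinitely many linearly disjoint tame $S_n^k$-extensions of $\qq$ in which the decomposition group at each ramified prime is cyclic and equal to the inertia group. Their proof relies on the Tao-Ziegler theorem, on general results about specializations of function field extensions, and on a computer search. We give a short proof which needs none of these, and which works for all $n$. The deepest result it quotes is Chebotarev's density theorem.
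\end{abstract}
\maketitle

\section{Introduction}
Realizing the symmetric group $S_n$ as a Galois group over $\qq$ is easy, and remains easy if one prescribes the behavior of finitely many primes chosen in advance. It is much harder to impose a condition on \emph{all} ramified primes, since these change with the extension. We are concerned with the following condition of this kind.

\begin{defi}
A finite Galois extension $L/\qq$ is \emph{locally cyclic} if each of its decomposition groups is cyclic.
\end{defi}

Only finite ramified primes can violate this condition. The following question is due to Kim and K\"onig (\cite{KK}), who pose it over any number field.

\begin{question}
\label{ques}
Does every finite group $G$ admit an infinite family of pairwise linearly disjoint locally cyclic $G$-extensions of $\qq$?
\end{question}

For its connections with embedding problems, weak approximation and intersective polynomials, see \cite[\S 1]{KK}.

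\subsection*{Earlier work}
For solvable $G$, Shafarevich's construction (\cite[Chapter IX.6]{NSW}) gives a positive answer. The first nonsolvable cases were found in \cite{KK}, whose main result on Question \ref{ques} (Theorem 2.2, in precise form Theorem 5.4) covers the groups $S_n^k$ with $n\le 10$. Arias-de-Reyna and K\"onig (\cite{AK}) later obtained locally cyclic $GL_2(p)$-extensions from elliptic curves and a theorem of Green and Tao. We know of no other proof of the result on $S_n^k$, nor of an extension to all $n$.

The proof in \cite{KK} specializes an $S_n^k$-extension of $\qq(t)$ with $3k$ branch points. The linear case of the Tao-Ziegler theorem (\cite{TZ}) makes $3k$ linear forms take prime values in a Chebotarev set, and the results of \cite{Beck} and \cite{KLN} determine the decomposition groups at these primes. Three further ramified primes remain. They are controlled by a computer search for each $n$, which accounts for the bound $n\le 10$. The cases $n\le 4$ are taken from Shafarevich's theorem.

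\section{Structure and main results}
We prove the following, which for $n\le 10$ is the full statement of \cite[Theorem 5.4]{KK}.

\begin{theorem}
\label{thm:main}
Let $n\ge 2$ and $k\ge 1$. There is an infinite family of pairwise linearly disjoint, tamely ramified $S_n^k$-extensions of $\qq$ in which the decomposition group at every finite ramified prime is cyclic and coincides with the inertia group. In particular, Question \ref{ques} has a positive answer for $S_n^k$.
\end{theorem}

Our fields are splitting fields of trinomials $bX^n+a(X+1)$. Apart from powers of $a$ and $b$, the discriminant has the single factor $(1-n)^{n-1}a+n^nb$. The simplification comes from two choices.

First, we make this factor a \emph{square}. Its prime divisors are then unramified, and the prime divisors of $a$ and $b$ only have to satisfy a congruence. No exceptional primes are left over.

Second, we build the $k$ factors of $S_n^k$ one at a time, replacing $(a,b)$ by $(ap,bq)$ with two new primes $p$ and $q$. Whatever the value of $k$, each step asks for a solution of one equation
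\[
Ap+Bq=z^2,
\]
and the preceding step guarantees that this equation is locally solvable, because $A+B$ is a square.

Section \ref{sec:prereq} describes the local behavior of the trinomials and states the result needed on this equation (Proposition \ref{prop:primes}). Theorem \ref{thm:main} is deduced in Section \ref{sec:loccyc}. Section \ref{sec:app} proves Proposition \ref{prop:primes} in full, using Parseval's identity and an elementary estimate for quadratic exponential sums.

\subsection*{Origin of the ingredients}
Up to a change of variables, our trinomials are those of \cite{KK}. From there we also take the generation of $S_n$ by three cycles, and the use of Krasner's lemma to give several fields the same completion. Lemma \ref{lem:local}a) is the classical argument of Uchida (\cite{Uchida}) and Yamamoto (\cite{Yamamoto}); for its combination with Minkowski's theorem, see \cite{Osada}. Letting new ramified primes split in the field already constructed goes back to Scholz, Reichardt and Shafarevich.

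Equations in two primes and a square are a classical subject, see Estermann (\cite{Est}). Related equations were used to construct number fields in \cite{DMW}, and linear equations in primes with Chebotarev conditions were treated by Kane (\cite{Kane}). The techniques of Section \ref{sec:app} are also known. We use Green's $W$-trick (\cite{Green}), with weighted squares as in Browning and Prendiville (\cite{BP}), and a large sieve bound of the type used by Ramar\'e and Ruzsa (\cite{RR}), which rests on an inequality of Montgomery (\cite{Mont}).

\section{Prerequisites}
\label{sec:prereq}

\subsection{Standard facts}
The letters $\ell,p,q$ denote prime numbers, $v_\ell$ is the $\ell$-adic valuation, and $\widehat{\zz}=\prod_\ell\zz_\ell$. We use the following textbook results (see \cite{Lang}, and \cite{HW} for the last one).
\begin{itemize}
\item \emph{Krasner's lemma.} If $f\in\qq_\ell[X]$ is monic and separable, then $\qq_\ell[X]/(\tilde f)\cong\qq_\ell[X]/(f)$ for all monic $\tilde f$ of the same degree sufficiently close to $f$. Such an isomorphism implies that $f$ and $\tilde f$ have the same splitting field over $\qq_\ell$, and the same Galois action on their roots up to numbering.
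\item \emph{Tame extensions.} A totally ramified extension of $\qq_\ell$ of degree $e\mid \ell-1$ is generated by an $e$-th root of a uniformizer, and is therefore cyclic.
\item \emph{Minkowski's theorem.} Some finite prime ramifies in any number field other than $\qq$.
\item \emph{Chebotarev's theorem.} In a $G$-extension of $\qq$, the number of primes up to $x$ with Frobenius in a given conjugacy class $C$ is asymptotic to $\frac{|C|}{|G|}\frac{x}{\log x}$.
\item \emph{Mertens' estimate.} $\prod_{\ell\le Q}(1-1/\ell)^{-1}\ll\log Q$ for $Q\ge2$.
\end{itemize}

\subsection{Inertia and decomposition groups of trinomials}
Fix $n\ge 2$, and set $\alpha=(1-n)^{n-1}$ and $\beta=n^n$, so that
\begin{equation}
\label{eq:cong}
(\alpha,\beta)\equiv(1,0) \bmod n,\qquad (\alpha,\beta)\equiv(0,1)\bmod (n-1).
\end{equation}
The polynomial $f_t=X^n+tX+t$ has discriminant $\pm t^{n-1}(\alpha t+\beta)$. For $t\in\qq$ with $t(\alpha t+\beta)\ne0$, let $E_t$ be its splitting field over $\qq$, and view $\Gal(E_t/\qq)$ as a subgroup of $S_n$.

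\begin{lemma}
\label{lem:local}
Let $I\le D$ be the inertia and decomposition group of $E_t/\qq$ at a prime above $\ell$.
\begin{itemize}
\item[a)] If $v_\ell(t)=0$, then $I$ is trivial when $v_\ell(\alpha t+\beta)$ is even, and is generated by a transposition otherwise.
\item[b)] If $v_\ell(t)=1$ and $\ell\equiv1 \bmod n$, then $D=I$ is generated by an $n$-cycle.
\item[c)] If $v_\ell(t)=-1$ and $\ell\equiv 1\bmod (n-1)$, then $D=I$ is generated by an $(n-1)$-cycle.
\end{itemize}
In b) and c), the ramification is tame.
\end{lemma}
\begin{proof}
a) We may assume $v_\ell(\alpha t+\beta)>0$, as otherwise the discriminant is an $\ell$-adic unit. Then $\ell\nmid n(n-1)$ by \eqref{eq:cong}; in particular $\ell$ is odd. The identity $nf_t-Xf_t'=t((n-1)X+n)$ shows that the greatest common divisor of $f_t$ and $f_t'$ modulo $\ell$ has degree at most $1$. Hence at least $n-2$ roots of $f_t$ remain simple modulo $\ell$, and $I$ fixes these roots. So $I$ is trivial or generated by a transposition. The latter happens exactly when $I$ moves the square root of the discriminant, that is, when $v_\ell(\alpha t+\beta)$ is odd.

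b), c) In case b), $f_t$ is an Eisenstein polynomial. In case c), its Newton polygon has vertices $(0,-1)$, $(1,-1)$ and $(n,0)$. Thus, over $\qq_\ell$, it is a linear factor times a factor of degree $n-1$ whose roots have valuation $-1/(n-1)$. In both cases we get an irreducible factor of degree $e=n$ (resp., $e=n-1$), a root of which generates a totally ramified extension of $\qq_\ell$. Since $e\mid\ell-1$, this extension is tame and cyclic. It is therefore the splitting field of $f_t$ over $\qq_\ell$, and a generator of its Galois group acts as an $e$-cycle.
\end{proof}

\subsection{Two primes and a square}
The following is proved in Section \ref{sec:app}, independently of Section \ref{sec:loccyc}.

\begin{prop}
\label{prop:primes}
Let $A,B,w$ be non-zero integers with $B>0$, and let $u,v\in\widehat{\zz}^\times$ satisfy $Au+Bv=w^2$. Let $K/\qq$ be a finite Galois extension, and assume that $K=\qq$ or $u=v=1$. Then for every integer $m\ge1$, there are distinct primes $p\equiv u$ and $q\equiv v \bmod m$, both completely split in $K$, such that $Ap+Bq$ is a non-zero square.
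\end{prop}

Since $u$ and $v$ are units, such primes $p$ and $q$ do not divide $m$.

\section{Locally cyclic extensions of $\qq$}
\label{sec:loccyc}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We will choose primes $p_1,q_1,p_2,q_2,\dots$ and set
\[
a_i=p_1\cdots p_i,\qquad b_i=q_1\cdots q_i,\qquad t_i=a_i/b_i,\qquad L_i=E_{t_i},
\]
with $a_0=b_0=t_0=1$. The required extensions will be the composita of $k$ of the fields $L_1,L_2,\dots$.

\smallskip
{\it First step: An auxiliary prime.}
The polynomial $f_{t_0}=X^n+X+1$ is separable, since $\alpha+\beta\ne0$, and has no rational root. By Minkowski's theorem, some finite prime ramifies in $L_0$, so $\Gal(L_0/\qq)$ contains a transposition by Lemma \ref{lem:local}a). Using Chebotarev's theorem, fix a prime $\ell_0\nmid\alpha+\beta$ whose Frobenius in $L_0$ is a transposition.

\smallskip
{\it Second step: Choice of the primes.}
For $i\ge1$, let $\Sigma_i$ be the set of prime divisors of $\ell_0a_{i-1}b_{i-1}$. We inductively choose distinct primes $p_i,q_i\notin\Sigma_i$ such that:
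\begin{itemize}
\item[1)] $\alpha a_i+\beta b_i$ is a non-zero square;
\item[2)] $p_i\equiv1\bmod n$ and $q_i\equiv1\bmod (n-1)$;
\item[3)] $p_i$ and $q_i$ split completely in $K_i:=L_1\cdots L_{i-1}$ (where $K_1=\qq$);
\item[4)] $\qq_\ell[X]/(f_{t_i})\cong\qq_\ell[X]/(f_{t_{i-1}})$ for all $\ell\in\Sigma_i$.
\end{itemize}
Since $t_i=t_{i-1}p_i/q_i$, Krasner's lemma gives a power $m_i>1$ of $\ell_0a_{i-1}b_{i-1}$ such that 4) holds whenever $p_i,q_i\notin\Sigma_i$ and $p_i\equiv q_i\bmod m_i$. We apply Proposition \ref{prop:primes} with
\[
A=\alpha a_{i-1},\qquad B=\beta b_{i-1},\qquad K=K_i,\qquad m=n(n-1)m_i.
\]

If $i\ge2$, then $A+B$ is a non-zero square $w^2$ by induction. We take $u=v=1$, and 1)--4) follow.

If $i=1$, we take $w=1$ and define $u,v\in\widehat{\zz}^\times$ by giving their components in $\zz_\ell$:
\[
(u,v)=\Big(\frac1{\alpha+\beta},\frac1{\alpha+\beta}\Big)\ \text{ if }\ell\nmid\alpha+\beta,
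\qquad
(u,v)=\Big(\frac1{2\alpha},\frac1{2\beta}\Big)\ \text{ if }\ell\mid\alpha+\beta .
\]
These are units, because $\alpha+\beta$ is coprime to $n(n-1)$ by \eqref{eq:cong}, and hence to $2\alpha\beta$. We have $\alpha u+\beta v=1$. By \eqref{eq:cong}, this forces $u\equiv1\bmod n$ and $v\equiv1\bmod(n-1)$. Moreover $u\equiv v\bmod m_1$, as $m_1$ is a power of $\ell_0$. Again 1)--4) follow.

\smallskip
{\it Third step: Decomposition groups.}
If $\ell$ is none of the primes $p_h,q_h$, then for each $i\ge1$ we have $v_\ell(t_i)=0$, and $v_\ell(\alpha t_i+\beta)$ is even by 1). By Lemma \ref{lem:local}a), $\ell$ is unramified in $L_i$.

Now let $\ell\in\{p_h,q_h\}$. By 2) and Lemma \ref{lem:local}b), c), the completion $M=L_h\qq_\ell$ is a cyclic, totally and tamely ramified extension of $\qq_\ell$. By 3) and 4),
\[
L_i\qq_\ell=\qq_\ell\quad\text{for }1\le i<h,\qquad L_i\qq_\ell=M\quad\text{for }i\ge h.
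\]
So any compositum of finitely many of $L_1,L_2,\dots$ has completion $\qq_\ell$ or $M$ at $\ell$. Every such compositum is therefore tame, and its decomposition groups at finite ramified primes are cyclic and equal to the inertia groups.

\smallskip
{\it Fourth step: Galois groups and linear disjointness.}
Let $i\ge1$. The decomposition groups of $L_i/\qq$ at $p_i$ and $q_i$ contain an $n$-cycle and an $(n-1)$-cycle, so $\Gal(L_i/\qq)$ is doubly transitive. By 4), the decomposition group at $\ell_0$ contains a transposition. Hence $\Gal(L_i/\qq)$ contains all transpositions, and equals $S_n$.

By 3), the normal subgroup $\Gal(L_i/L_i\cap K_i)$ of $S_n$ contains the $n$-cycle and the $(n-1)$-cycle just mentioned. One of them is odd, whereas every proper normal subgroup of $S_n$ lies in $A_n$. Thus $L_i\cap K_i=\qq$, and by induction $\Gal(L_1\cdots L_i/\qq)=S_n^i$ for all $i$. The fields
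\[
L_1\cdots L_k,\qquad L_{k+1}\cdots L_{2k},\qquad L_{2k+1}\cdots L_{3k},\qquad\dots
\]
now have all the asserted properties.
\end{proof}

The first field of the sequence has very little ramification.

\begin{kor}
\label{kor:two}
For every $n\ge2$ and every finite set $S$ of prime numbers, there is a tame locally cyclic $S_n$-extension of $\qq$ in which at most two finite primes ramify, neither of them in $S$.
\end{kor}
\begin{proof}
By the third step, no finite prime other than $p_1$ and $q_1$ ramifies in $L_1$. When choosing these two primes, multiply $m$ by all the primes in $S$.
\end{proof}

Counting the infinite prime, this realizes $S_n$ with at most three ramified primes. The bound obtained by Bary-Soroker and Schlank in \cite{BSS} is four.

\begin{example}
For $n=5$, one has $256\cdot601+3125\cdot13=441^2$. By Lemma \ref{lem:local}, the finite primes ramifying in the splitting field of $13X^5+601(X+1)$ are $601$ and $13$, with decomposition groups $C_5$ and $C_4$. Modulo $2$, the polynomial factors as $(X^2+X+1)(X^3+X^2+1)$. So the Galois group also contains a transposition, and is $S_5$.
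\end{example}

\section{Appendix: Proof of Proposition \ref{prop:primes}}
\label{sec:app}

We restrict $p$ and $q$ to residue classes of a highly divisible modulus, which turns squares into values of a polynomial $g(s)=s+Vs^2$. We then compare these values with the set of all integers in an interval.

Let $j\ge2$ be an integer, and let $H$ be an integer which is sufficiently large in terms of $j$. Set
\[
V=j!,\qquad g(s)=s+Vs^2,\qquad N=g(H),\qquad R=H^{1/4},
\]
so that $VH^2\le N\le H^3$. Implied constants are absolute, unless a subscript $j$ indicates dependence on $j$. Write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to $\zz$. For $1\le r\le R^2$, let $\fM_r\subset\rr/\zz$ be the union of the arcs
\[
\|\theta-a/r\|\le H^{-3/2},\qquad a\in(\zz/r\zz)^\times .
\]
All these arcs, for all $r\le R^2$, are pairwise disjoint, since their centers are at least $R^{-4}=H^{-1}$ apart.

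\subsection{Two estimates}

\begin{lemma}
\label{lem:sieve}
Let $\cA\subset\zz$ be a finite set which misses a residue class modulo each prime in $(j,R]$, and let $S(\theta)=\sum_{x\in\cA}e(x\theta)$. Then for $j\le Q\le R$,
\[
\sum_{r\le Q}\int_{\fM_r}|S|^2\ll\frac{\log Q}{\log N}\,|\cA| .
\]
\end{lemma}
\begin{proof}
Let $\cD$ be the set of squarefree integers $1\le d\le R$ with no prime factor $\le Q$. For $d\in\cD$, the Chinese remainder theorem gives an integer $x_d$ such that $x-x_d$ is coprime to $d$ for all $x\in\cA$. The primitive $d$-th roots of unity have sum $\mu(d)=\pm1$, so
\[
\sum_{b\in(\zz/d\zz)^\times}e(-bx_d/d)\,S(\theta+b/d)=\mu(d)S(\theta).
\]
By Cauchy-Schwarz, $|S(\theta)|^2/\varphi(d)\le\sum_b|S(\theta+b/d)|^2$. Any $r\le Q$ is coprime to $d$, so the translates $\fM_r+b/d$ partition $\fM_{rd}$. Also, the products $rd$ with $r\le Q$ and $d\in\cD$ are pairwise distinct. Integrating over $\fM_r$ and summing, we obtain
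\[
\Big(\sum_{d\in\cD}\frac1{\varphi(d)}\Big)\sum_{r\le Q}\int_{\fM_r}|S|^2\ \le\ \sum_{r,d}\int_{\fM_{rd}}|S|^2\ \le\ \int_0^1|S|^2=|\cA| .
\]
Finally, $1/\varphi(d)$ is the sum of $1/h$ over all positive integers $h$ with the same prime divisors as $d$. Hence
\[
\frac{\log N}{12}\le\log R\le\sum_{h\le R}\frac1h\le\prod_{\ell\le Q}\Big(1-\frac1\ell\Big)^{-1}\sum_{d\in\cD}\frac1{\varphi(d)},
\]
and Mertens' estimate finishes the proof.
\end{proof}

Next, we give the value $g(s)$ the weight $\omega_s=g(s+1)-g(s)$, and define
\[
G(\theta)=\sum_{0\le s<H}\omega_s\,e(g(s)\theta),\qquad F(\theta)=\sum_{0\le x<N}e(x\theta).
\]
For $0\le s<H$, the weights $\omega_s$ are positive, increasing, and at most $2VH$.

\begin{lemma}
\label{lem:weyl}
If $\theta\in\fM_r$ with $j<r\le R$, then $|G(\theta)-F(\theta)|\le4Nr^{-1/2}+O_j(H^{15/8})$. For all other $\theta$, one has $|G(\theta)-F(\theta)|\ll_jH^{15/8}$.
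\end{lemma}
\begin{proof}
The sum $G$ arises from $F$ by replacing each $x\in[g(s),g(s+1))$ with $g(s)$. For $\theta\in\fM_1$, this changes each of the $N$ terms by $O_j(H^{-1/2})$, so $|G(\theta)-F(\theta)|\ll_jH^{3/2}$.

Now let $\theta\notin\fM_1$. Then $|F(\theta)|\le\|\theta\|^{-1}\le H^{3/2}$, and it remains to bound $G$. By partial summation,
\begin{equation}
\label{eq:abel}
|G(\theta)|\le4VH\cdot T,\qquad\text{where } T=\max_{H'\le H}\Big|\sum_{0\le s<H'}e(g(s)\theta)\Big| .
\end{equation}

\smallskip
{\it Case 1: $\theta\in\fM_r$ with $1<r\le R$.}
Write $\theta=a/r+\eta$ with $\gcd(a,r)=1$ and $|\eta|\le H^{-3/2}$. On a block of $r$ consecutive values of $s$ in $[0,H)$, the quantity $g(s)\eta$ varies by $O_j(H^{-1/4})$. Splitting the sum into such blocks and fewer than $r$ remaining terms gives
\[
T\le H|\gamma|+O_j(H^{3/4}),\qquad\text{where }\gamma=\frac1r\sum_{s\bmod r}e\big(ag(s)/r\big).
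\]
If a prime $\ell\le j$ divides $r$, then $\ell\mid V$, and so $g(s+r/\ell)\equiv g(s)+r/\ell\bmod r$. This yields $\gamma=e(a/\ell)\gamma$, whence $\gamma=0$. Otherwise $r>j$ and $\gcd(r,2V)=1$, and $r\gamma$ is a quadratic Gauss sum of absolute value $\sqrt r$. Either way, the claim follows from \eqref{eq:abel}.

\smallskip
{\it Case 2: $\theta$ lies in no $\fM_r$ with $r\le R$.}
By Dirichlet's approximation theorem, there is a reduced fraction $a/r$ with $r\le H^{3/2}$ and $|\theta-a/r|\le r^{-1}H^{-3/2}\le r^{-2}$. Necessarily $r>R$. We square the sum in \eqref{eq:abel}, use $g(s+h)-g(s)=g(h)+2Vhs$, and sum the geometric series in $s$. This gives
\[
T^2\ll H+\sum_{1\le h\le H}\min\big(H,\|2Vh\theta\|^{-1}\big)\le H+\sum_{1\le h\le2VH}\min\big(H,\|h\theta\|^{-1}\big).
\]
For $0<|h-h'|\le r/2$, one has $\|h\theta-h'\theta\|\ge1/(2r)$. The $h$ in any interval of length $r/2$ therefore contribute $O(H+r\log r)$ to the last sum. Since $H^{1/4}<r\le H^{3/2}$, we get
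\[
T^2\ll_j(H/r+1)(H+r\log r)\ll H^{7/4},
\]
and the claim follows from \eqref{eq:abel} again.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
{\it First step: Two sets of integers.}
Let $j\ge\max\{2,m,|A|,B,|w|\}$, and set
\[
W=4w^2V,\qquad Y=\frac{WN}{8|A|B},\qquad c=\frac1{9|A|B[K:\qq]} .
\]
Then $m\mid W$, no prime factor of $ABW$ exceeds $j$, and $c$ is independent of $j$. Among the primes which split completely in $K$, let $\cP_1$ consist of the $p\equiv u\bmod W$ in $(Y,2Y]$, and let $\cP_2$ consist of the $q\equiv v\bmod W$ in $(3|A|Y,4|A|Y]$. These two sets are disjoint.

As $K=\qq$ or $u=v=1$, the splitting and congruence conditions for each set prescribe a single Frobenius element in $K(\zeta_W)/\qq$, an extension of degree at most $W[K:\qq]$. Chebotarev's theorem for this fixed extension shows that $|\cP_1|,|\cP_2|\ge cN/\log N$ once $H$ is large.

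Choose an integer $u_0\equiv u\bmod W$, and put
\[
\cA_1=\Big\{\frac{Ap-Au_0}{W}: p\in\cP_1\Big\},\qquad
\cA_2=\Big\{\frac{Bq+Au_0-w^2}{W}: q\in\cP_2\Big\}.
\]
These are sets of integers, because $Au+Bv=w^2$. For large $H$ we have $Y>\max\{R,w^2\}$. A prime in $(j,R]$ then divides neither $ABW$ nor any element of $\cP_1\cup\cP_2$, so $\cA_1$ and $\cA_2$ each miss a residue class modulo that prime. Moreover $Y\le Ap+Bq\le6|A|BY<WN$ for $p\in\cP_1$ and $q\in\cP_2$. So all elements $(Ap+Bq-w^2)/W$ of $\cA_1+\cA_2$ lie in $[0,N)$.

It suffices to show that one of these elements equals $g(s)$ for an integer $s\ge0$, since then
\[
Ap+Bq=w^2+4w^2V(s+Vs^2)=w^2(1+2Vs)^2 .
\]

\smallskip
{\it Second step: The sumset contains a value of $g$.}
Suppose that it does not. Let $S_1,S_2$ be the exponential sums of $\cA_1,\cA_2$ as in Lemma \ref{lem:sieve}, and let $Z=(|\cA_1||\cA_2|)^{1/2}\ge cN/\log N$. By orthogonality,
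\[
\int_0^1S_1S_2\overline G=0\qquad\text{and}\qquad\int_0^1S_1S_2\overline F=Z^2 .
\]
Also $\int_0^1|S_1S_2|\le Z$, by Cauchy-Schwarz and Parseval. Subtracting the two identities and applying Lemma \ref{lem:weyl}, we find
\[
Z^2\le4N\sum_{j<r\le R}r^{-1/2}\int_{\fM_r}|S_1S_2|+O_j(H^{15/8}Z).
\]
Split the sum into the ranges $2^ij<r\le\min\{2^{i+1}j,R\}$, for $i\ge0$. By Cauchy-Schwarz and Lemma \ref{lem:sieve}, it is
\[
\ll\sum_{i\ge0}\frac{\log(2^{i+1}j)}{\sqrt{2^ij}}\cdot\frac Z{\log N}\ll\frac{\log j}{\sqrt j}\cdot\frac Z{\log N}.
\]
After division by $ZN/\log N$, we arrive at
\[
c\le O\Big(\frac{\log j}{\sqrt j}\Big)+O_j\big(H^{-1/8}\log H\big).
\]
This is false if first $j$ and then $H$ are chosen large enough.
\end{proof}

\end{document}
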